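\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[width=5.65in,height=8.3in,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\trp}{\intercal}
\newcommand{\eps}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

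\title[Triangular charts for tropical resolutions]
{Triangular charts for tropical resolutions\\ of configuration hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Configuration, matroid, resolution, sch\"on, bipermutohedral fan}
\subjclass[2020]{Primary 14N20, 32S45; Secondary 14M25, 14T20}

\begin{document}

\begin{abstract}
Configuration hypersurfaces include the graph hypersurfaces along which
Feynman integrands are singular. For connected matroids, Bath, Denham,
Schulze and Walther resolved their singularities by a tropical
compactification of the torus part of Bloch's incidence variety.

We give an elementary proof of their theorem. In coordinates adapted to any
one chart of the ambient toric variety, the torus part is a single linear
space, and row reduction turns its equations into a triangular system.
Solving it identifies each chart of the compactification with an open subset
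of affine space. No theorem of tropical geometry is used, and the argument
works in every characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In parametric form, a Feynman integral has a graph polynomial in its
denominator, and the singularities of this polynomial complicate the study
of the integral. Bloch, Esnault and Kreimer~\cite{BEK06} placed such
polynomials in a linear-algebraic setting. Every \emph{configuration}, that
is, every subspace $W$ of $V=\KK^E$, has a configuration polynomial, which
cuts out a hypersurface $X_W\subseteq\PP V^\star$.

Bloch~\cite{Blo20} studied a birational model of $X_W$, the incidence variety
\[
\Lambda_W=\{(w,\beta)\in\PP W\times\PP V^\star\mid w\beta\in W^\perp\},
\]
where $w\beta$ is the coordinatewise product. It is usually singular. Bath,
Denham, Schulze and Walther~\cite{BDSW26} obtained a smooth model from its
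intersection $\Lambda_W^\circ$ with the torus $\TT$ of
$\PP V\times\PP V^\star$. They attach a fan $\wt\Delta_\M$ to the matroid
$\M$ of $W$ (Definition~\ref{dfn:fan}), and take the closure $\wt\Lambda_W$
of $\Lambda_W^\circ$ in the toric variety $\PP(\wt\Delta_\M)$. Here is their
resolution theorem, together with their description of the boundary.

\begin{thm}[{\cite[\S1, \S4.5]{BDSW26}}]\label{thm:main}
Let $W$ be a configuration whose matroid $\M$ is connected.
\begin{enumerate}[\rm(a)]
\item $\wt\Lambda_W$ is a sch\"on, and in particular tropical,
compactification of $\Lambda_W^\circ$: it is proper, and the multiplication
map $\TT\times\wt\Lambda_W\to\PP(\wt\Delta_\M)$ is smooth and surjective.
\item $\wt\Lambda_W$ is smooth. Its boundary has simple normal crossings and
is a union of smooth divisors indexed by the rays of $\wt\Delta_\M$. A set of
these divisors has a common point exactly if their rays span a cone of
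$\wt\Delta_\M$.
\item The identity of $\Lambda_W^\circ$ and the second projection induce
birational surjections $\wt\Lambda_W\to\Lambda_W\to X_W$. The composite is
thus a resolution of singularities.
\end{enumerate}
\end{thm}

The proof in \cite{BDSW26} is carried out over $\CC$. It computes the
tropicalization of $\Lambda_W^\circ$ from that of linear spaces~\cite{AK06}.
It then applies Tevelev's theorem that arrangement complements are
sch\"on~\cite{Tev07}, the theorem of Luxton and Qu that every fan structure
on the tropicalization of a sch\"on variety gives a sch\"on
compactification~\cite{LQ11}, and results of Hacking on the
boundary~\cite{Hac08}. It also draws on the properties of the bipermutohedral
fan~\cite{ADH23}, and on the irreducibility and the singular locus of
$X_W$~\cite{DSW21,Pat10}.

The proof below assumes none of these results. Put $v=w\beta$. Each chart of
the toric variety singles out an element $k\in E$. If we scale so that
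$w_k=v_k$, then $\Lambda_W^\circ$ becomes the projectivized torus part of one
linear space,
\[
L=\{(w,v)\in W\oplus W^\perp\mid w_k=v_k\}.
\]
The chart coordinates $s_1,\dots,s_d$ are ratios of consecutive coordinates
of $L$, listed in a suitable order. In these ratios, the echelon equations of
$L$ read
\[
s_m\cdot g_m(s_{m+1},\dots,s_d)=1,
\]
with at most one equation for each $m$. So some of the $s_m$ are free, and
the others are units determined by them. Smoothness, normal crossings and
smoothness of the multiplication map can all be read off from this.

Several ingredients are borrowed, although we prove each of them. The
substitution $v=w\beta$ is that of \cite[\S4.1]{BDSW26}. The charts in
Lemma~\ref{lem:fan} are the multiplicative form of the chambers from which
Ardila, Denham and Huh build their fan \cite[\S2]{ADH23}.
Lemma~\ref{lem:linear} describes one chart of a wonderful model of De Concini
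and Procesi~\cite{DP95}, and is a local form of known facts about these
models and about Bergman fans \cite{AK06,Tev07}.
Proposition~\ref{prp:bloch} is due to Bloch, and we keep the dimension count
used for it in \cite[\S3.2]{BDSW26}. Our contribution is the gluing of $W$ to
$W^\perp$. It shows that $\wt\Lambda_W$ is itself locally a wonderful model,
so that one computation replaces the general theory.

We know of no other proof of Theorem~\ref{thm:main}. Briand, Kayser and
Weigert~\cite{BKW26} use the bipermutohedral variety to resolve a related
rational map on $\PP W\times\PP W^\perp$. The results of \cite{BDSW26} on the
Nash blow-up, and on the class and the singularities of $\Lambda_W$, are
neither needed nor treated here. For other approaches to those singularities,
see \cite{BM26,Lar26}.

\subsection{Outline}

We fix notation in \S\ref{sec:defs} and compare $\Lambda_W$ with $X_W$ in
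\S\ref{sec:bloch}. In \S\ref{sec:res} we describe the charts, compute the
closure of a linear space in a chart, and deduce Theorem~\ref{thm:main}.

\subsection{Assumptions and reference texts}

The field $\KK$ is algebraically closed, of any characteristic. Other fields
are covered by Remark~\ref{rmk:fields}. As in \cite{BDSW26}, we assume
$0\ne W\ne V$. Matroid terminology follows Oxley~\cite{Oxl11}.

We use Krull's height theorem and the following basic facts on toric varieties
(see \cite[Ch.~I]{KKMS73} or \cite[Ch.~3]{CLS11}). The chart of a cone
spanned by a lattice basis is the affine space whose coordinates are the dual
basis of characters. Orbits correspond to cones, and a subfan defines the
open union of its orbits. The toric variety of a complete fan is proper.

\section{Configurations and their flats}\label{sec:defs}

Consider a configuration $L\subseteq\KK^\Omega$, where $\Omega$ is a finite
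set. For $H\subseteq\Omega$, the restrictions to $L$ of the coordinates
indexed by $H$ span a space whose dimension is $\rank H$. The set $H$ is a
\emph{flat} if the restriction of no other coordinate lies in this span. A
vector space over $\KK$ is not a finite union of proper subspaces, so
\begin{equation}\label{eq:flat}
H\text{ is a flat}\iff
H\text{ is the zero set }\{i\mid z_i=0\}\text{ of some }z\in L.
\end{equation}

Let $E=\{1,\dots,n\}$ and $V=\KK^E$, and give $V^\star$ the dual coordinates.
Write $W\subseteq V$ as the row span of an $r\times n$ matrix $A$ of rank
$r$, where $0<r<n$. The matroid of $W^\perp=\ker A$ is the dual $\M^\perp$.
Connectedness of $\M$, which we assume from now on, means that
\begin{equation}\label{eq:conn}
\rank F+\rank(E\setminus F)>r\qquad\text{for }\emptyset\ne F\subsetneq E.
\end{equation}
This excludes loops and coloops, so $\emptyset$ is a flat of both $\M$ and
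$\M^\perp$. The \emph{configuration hypersurface} is
\[
X_W=\{\beta\in\PP V^\star\mid\det Q(\beta)=0\},\qquad
Q(\beta)=A\diag(\beta)A^\trp.
\]

\section{Bloch's incidence variety}\label{sec:bloch}

If $w=A^\trp u$, then $A(w\beta)=Q(\beta)u$. Thus the fibre of the projection
$p_2\colon\Lambda_W\to\PP V^\star$ over $\beta$ is $\PP(\ker Q(\beta))$, and
the image of $p_2$ is $X_W$.

\begin{prp}[{Bloch \cite[Prop.~3.5]{Blo20}}]\label{prp:bloch}
The variety $\Lambda_W$ is irreducible, $\Lambda_W^\circ$ is dense in it, and
$p_2\colon\Lambda_W\to X_W$ is a birational surjection.
\end{prp}

\begin{proof}
Since $\Lambda_W$ is cut out of $\PP W\times\PP V^\star$ by $r$ equations,
each of its components has dimension at least $n-2$. Let $F\ne E$ be a flat.
The points $w\in\PP W$ with zero set $F$ form a variety of dimension
$r-1-\rank F$. For each of them, the linear system $A(w\beta)=0$ in $\beta$
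has rank equal to $\rank(E\setminus F)$. The part of $\Lambda_W$ over these
points therefore has dimension
\[
(r-1-\rank F)+(n-1-\rank(E\setminus F)).
\]
By \eqref{eq:conn}, this is less than $n-2$ unless $F=\emptyset$. So the open
part where $w$ has no zero coordinate is dense. The map
$(w,\beta)\mapsto(w,w\beta)$ identifies that part with an open subset of
$\PP W\times\PP W^\perp$. Hence $\Lambda_W$ and its image $X_W$ are
irreducible. The open subset $\Lambda_W^\circ$ is nonempty, and so dense,
because $\emptyset$ is a flat of $\M$ and of $\M^\perp$.

On the open subset of $X_W$ where $Q(\beta)$ has rank $r-1$, its kernel is
spanned by any nonzero column of its adjugate matrix. This gives a regular
inverse to $p_2$ there. The subset is nonempty: it is all of $X_W$ if $r=1$,
and otherwise it contains the indicator vector of any $r-1$ linearly
independent columns of $A$.
\end{proof}

\section{The tropical resolution}\label{sec:res}

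\subsection{Fans and charts}

On $\TT$ we use the coordinates $w$ and $v=w\beta$, each defined up to a
scalar. Then $\Lambda_W^\circ$ is given by $w\in W$ and $v\in W^\perp$. Write
$e_F$ for the indicator vector of $F\subseteq E$. The cocharacter lattice of
$\TT$ is $N=(\ZZ^E/\ZZ e_E)^2$, where $(a,b)$ stands for
$\eps\mapsto(w,v)=(\eps^a,\eps^b)$.

\begin{dfn}\label{dfn:fan}
Consider the pairs $(F,G)$ with $F\subseteq G\subseteq E$, other than
$(\emptyset,\emptyset)$, $(\emptyset,E)$ and $(E,E)$. Such a pair is a
\emph{square biflat} if $F$ is a flat of $\M$ and $G$ is a flat of
$\M^\perp$. A \emph{biflag} is a chain of pairs, under componentwise
inclusion, for which some $k\in E$ lies in none of the differences
$G\setminus F$. Its cone in $N_\RR$ is spanned by the vectors $(e_F,e_G)$ of
its members.

Let $\Sigma$ be the set of cones of all biflags, and let
$\wt\Delta_\M\subseteq\Sigma$ be the set of cones of those biflags that
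consist of square biflats.
\end{dfn}

Remark~\ref{rmk:compare} matches this with the conventions of \cite{BDSW26}.
To describe charts, put $d=2n-2$, fix $k\in E$, and scale $v$ so that
$w_k=v_k$. The $d+1$ symbols
\[
w_k=v_k\qquad\text{and}\qquad w_i,\ v_i\quad(i\ne k)
\]
are now defined up to one common scalar. They identify $\TT$ with the torus
of $\PP^d$. By an \emph{ordering} we mean a choice of $k$ and a list
$z_0,\dots,z_d$ of these symbols in which $w_i$ precedes $v_i$ for every
$i\ne k$. The ratios
\[
s_m=z_m/z_{m-1},\qquad 1\le m\le d,
\]
form a basis of the characters of $\TT$. The $m$th vector of the dual basis
scales the \emph{tail} $z_m,\dots,z_d$ and fixes the other symbols, so it
equals
\[
\rho_m=(e_{F_m},e_{G_m}),
\]
where $F_m$ and $G_m$ are the sets of those $i\in E$ for which $w_i$,
respectively $v_i$, lies in that tail. The pairs $(F_m,G_m)$ form a biflag,
since the tails are nested, nonempty and proper, $F_m\subseteq G_m$, and
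$k\notin G_m\setminus F_m$.

\begin{lem}\label{lem:fan}
The set $\Sigma$ is a complete fan, and $\PP(\Sigma)$ is covered by the
charts $U=\Spec\KK[s_1,\dots,s_d]$ of the orderings. The identity of $\TT$
extends to a morphism $\PP(\Sigma)\to\PP V\times\PP V^\star$.
\end{lem}

\begin{proof}
Each point of $N_\RR$ has a unique representative $(a,b)$ with
$\min a=\min(b-a)=0$. Choose $k$ with $a_k=b_k$, and give $w_i$ and $v_i$ the
weights $a_i\le b_i$. Sort the symbols by increasing weight, with $w_i$
before $v_i$ in case of a tie. This yields an ordering, with weights
$0=c_0\le\dots\le c_d$, and $(a,b)=\sum_m(c_m-c_{m-1})\rho_m$.

Suppose the point is a combination, with positive coefficients, of the
vectors $(e_F,e_G)$ of some biflag. Formed in $\RR^E\oplus\RR^E$, this
combination is already the representative $(a,b)$. The members of the biflag
are then exactly the pairs
\begin{equation}\label{eq:level}
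\bigl(\{i\mid a_i\ge c\},\{i\mid b_i\ge c\}\bigr),\qquad 0<c\le\max b.
\end{equation}
So the point determines the biflag, and the members of the biflag come from
tails of the ordering above. It follows that the cones of $\Sigma$ are the
faces of the unimodular cones $\sum_m\RR_{\ge0}\rho_m$, and that their
relative interiors partition $N_\RR$. This proves the first claim.

On $U$, the ratio $z_j/z_i=s_{i+1}\cdots s_j$ is regular for $i\le j$. The
first symbol $z_0$ is some $w_l$, so all $w_i/w_l$ are regular. So are all
$\beta_i/\beta_k=v_i/w_i$. This proves the second claim.
\end{proof}

\begin{rmk}\label{rmk:compare}
The map $(a,b)\mapsto(-a,b)$ sends $(e_F,e_G)$ to the ray generator of the
bisubset $(E\setminus F)\vert G$, and carries $\Sigma$ to the bipermutohedral
fan of \cite{ADH23}. The square conormal fan of \cite[\S4.4]{BDSW26} is the
part of the latter on which $a$ and $b$ lie in the Bergman fans of $\M$ and
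$\M^\perp$. This condition says that all sets $\{i\mid a_i\ge c\}$ and
$\{i\mid b_i\ge c\}$ are flats of the respective matroids. By
\eqref{eq:level}, it selects the biflags of square biflats. In \cite{BDSW26},
$\wt\Delta_\M$ is the image of this fan under $(-a,b)\mapsto(a,a-b)$, and
$(a,a-b)$ is our cocharacter $(a,b)$ written in the coordinates
$(w,\beta^{-1})$ used there. So the two definitions give the same
$\TT$-toric variety.
\end{rmk}

\subsection{Linear spaces in a chart}

The next lemma concerns only the torus $\TT$ of $\PP^d$, embedded in
$U=\Aff^d$ by the ratios $s_m=z_m/z_{m-1}$. For $S\subseteq\{1,\dots,d\}$,
let $O_S\subseteq U$ be the orbit on which exactly the $s_m$ with $m\in S$
vanish.

\begin{lem}\label{lem:linear}
Let $L\subseteq\KK^{\{0,\dots,d\}}$ be a configuration containing a vector
with no zero coordinate, and let $Y$ be the closure of $\PP L\cap\TT$ in $U$.
\begin{enumerate}[\rm(a)]
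\item For some partition $\{1,\dots,d\}=I\sqcup J$, the variety $Y$ is the
graph of a morphism $\varphi\colon Y_0\to(\KK^\times)^J$ on an open subset
$Y_0\subseteq\Aff^I$.
\item The multiplication map $\TT\times Y\to U$ is smooth.
\item $Y$ meets $O_S$ if and only if $\{m,\dots,d\}$ is a flat of $L$ for
every $m\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put the equations of $L$ in echelon form. Since $z_d$ does not vanish on
$L$, they read $z_{m-1}=\sum_{j\ge m}c_{mj}z_j$, where $m$ runs through a set
$J\subseteq\{1,\dots,d\}$. Let $I$ be its complement. Division by $z_{m-1}$
gives
\begin{equation}\label{eq:triangular}
1=s_m\,g_m\quad(m\in J),\qquad\text{where}\quad
g_m=\sum_{j\ge m}c_{mj}\,s_{m+1}\cdots s_j.
\end{equation}
Let $Z\subseteq U$ be the closed subscheme defined by \eqref{eq:triangular}.
Since $g_m$ involves only $s_{m+1},\dots,s_d$, we can build the coordinate
ring of $Z$ by adjoining $s_d,s_{d-1},\dots,s_1$ in turn. For $m\in I$ this
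adds a free variable, and for $m\in J$ it inverts an element $g_m$ of the
ring built so far. Hence the projection $Z\to\Aff^I$ is an open immersion,
and the $s_m$ with $m\in J$ are units on $Z$. So $Z$ is a graph of the stated
form. Its open subset $Z\cap\TT=\PP L\cap\TT$ is nonempty, so $Z$ is integral
and equals $Y$.

(b) By (a), the multiplication map is
\[
(t_I,t_J,y)\longmapsto(x_I,x_J)=(t_Iy,\,t_J\varphi(y)),\qquad y\in Y_0.
\]
From $t_I$ and $x$ we recover $y=x_I/t_I$ and $t_J=x_J/\varphi(y)$. Thus
$(t_I,x)$ identifies $\TT\times Y$ with the open subset of
$(\KK^\times)^I\times U$ where $x_I/t_I\in Y_0$ and $x_J\in(\KK^\times)^J$.
Multiplication becomes the projection to $U$, which is smooth.

(c) If $\{m,\dots,d\}$ is not a flat, then a relation
$z_i=\sum_{j\ge m}c_jz_j$ with $i<m$ holds on $L$. So
$1=\sum_{j\ge m}c_j\,s_{i+1}\cdots s_j$ on $Y$. Every term is divisible by
$s_m$, so $s_m$ vanishes nowhere on $Y$.

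Conversely, suppose that the condition holds for $S=\{m_1<\dots<m_l\}$. By
\eqref{eq:flat}, there are $u_1,\dots,u_l\in L$ such that $u_h$ has zero set
$\{m_h,\dots,d\}$. Let $u_{l+1}\in L$ have no zero coordinate, and consider
the curve
\[
z(\eps)=u_1+\eps u_2+\dots+\eps^{l}u_{l+1}\in L.
\]
The order of $z_j(\eps)$ at $\eps=0$ is the number of $m\in S$ with $m\le j$.
So $s_m(\eps)$ has order $1$ for $m\in S$ and order $0$ otherwise. The point
$s(0)$ is therefore defined, and it lies in $Y\cap O_S$.
\end{proof}

\subsection{Resolution of configuration hypersurfaces}

We now apply Lemma~\ref{lem:linear} in each chart. The linear space that
occurs realizes the parallel connection of $\M$ and $\M^\perp$ along $k$
(see \cite[\S7.1]{Oxl11}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\overline\Lambda$ be the closure of $\Lambda_W^\circ$ in $\PP(\Sigma)$.
It is proper by Lemma~\ref{lem:fan}. Fix an ordering, with element $k$ and
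chart $U$, and give
\[
L=\{(w,v)\in W\oplus W^\perp\mid w_k=v_k\}
\]
the coordinates $z_0,\dots,z_d$. Then $\Lambda_W^\circ=\PP L\cap\TT$. This
set is nonempty, so Lemma~\ref{lem:linear} applies to
$Y=\overline\Lambda\cap U$.

We claim that $\{m,\dots,d\}$ is a flat of $L$ if and only if $(F_m,G_m)$ is
a square biflat. We use \eqref{eq:flat}. If $\{m,\dots,d\}$ is the zero set
of $(w,v)\in L$, then $F_m$ and $G_m$ are the zero sets of $w$ and $v$.
Conversely, let $w\in W$ and $v\in W^\perp$ have zero sets $F_m$ and $G_m$.
Then $w_k$ and $v_k$ are both zero or both nonzero. After rescaling $v$, the
vector $(w,v)$ lies in $L$ and has zero set $\{m,\dots,d\}$.

(a) By the claim and Lemma~\ref{lem:linear}(c), the orbits of $\PP(\Sigma)$
that meet $\overline\Lambda$ are exactly those of the open subset
$\PP(\wt\Delta_\M)$. Hence $\wt\Lambda_W=\overline\Lambda$ is proper, and
$\TT\times\wt\Lambda_W\to\PP(\wt\Delta_\M)$ is surjective. The charts are
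$\TT$-stable, so this map is smooth by Lemma~\ref{lem:linear}(b).

(b) By Lemma~\ref{lem:linear}(a), $\wt\Lambda_W\cap U$ is an open subset of
$\Aff^I$. The toric divisor $\{s_m=0\}$ cuts out a coordinate hyperplane on
it if $m\in I$, and misses it if $m\in J$. So $\wt\Lambda_W$ is smooth, and
the toric divisors restrict to smooth divisors with normal crossings. Since
$\wt\Lambda_W$ meets every orbit of $\PP(\wt\Delta_\M)$, a set of toric
divisors has a common point on $\wt\Lambda_W$ exactly if it has one in
$\PP(\wt\Delta_\M)$, that is, exactly if the rays span a cone of
$\wt\Delta_\M$.

(c) The morphism of Lemma~\ref{lem:fan} is the identity on $\Lambda_W^\circ$.
Since $\wt\Lambda_W$ is proper, it is mapped birationally onto the closure of
$\Lambda_W^\circ$ in $\PP V\times\PP V^\star$. By
Proposition~\ref{prp:bloch}, this closure is $\Lambda_W$, and
$\Lambda_W\to X_W$ is a birational surjection.
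\end{proof}

\begin{rmk}\label{rmk:fields}
We have treated $X_W$ and $\Lambda_W$ as varieties, and their equations do
define reduced schemes. By the Cauchy--Binet formula, $\det Q$ is nonzero and
has degree at most one in each variable, so it has no repeated factor. The
proof of Proposition~\ref{prp:bloch} shows that the scheme $\Lambda_W$ is a
complete intersection with a smooth dense open subset, so it is reduced too.

Theorem~\ref{thm:main} then follows over any field. The matroid and the
scheme-theoretic closure of $\Lambda_W^\circ$ are compatible with extension
to an algebraic closure, and all the asserted properties descend.
\end{rmk}

\subsection{An example}

We compute one chart for the graph with five edges from
\cite[\S3.4]{BDSW26}.

\begin{exa}
Here $W$ is given by $w_4=w_1+w_2$ and $w_5=w_1+w_3$, and $W^\perp$ by
$v_2+v_4=v_3+v_5=v_1+v_4+v_5=0$. Take $k=1$ and
\[
(z_0,\dots,z_8)=(w_5,\,w_3,\,w_4,\,w_2,\,v_2,\,v_4,\,v_3,\,v_5,\,w_1=v_1).
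\]
In echelon form, the equations of $L$ are
\[
z_0=z_1+z_8,\quad z_2=z_3+z_8,\quad z_4=-z_5,\quad
z_5=-z_7-z_8,\quad z_6=-z_7.
\]
The free coordinates are $(x,y,t)=(s_2,s_4,s_8)$. Solving
\eqref{eq:triangular} from the last equation to the first gives $s_7=s_5=-1$
and
\[
s_6=\frac1{1+t},\qquad
s_3=\frac{1+t}{1+t+yt},\qquad
s_1=\frac{1+t+yt}{1+t+yt+xyt}.
\]
So $\wt\Lambda_W\cap U$ is the open subset of $\Aff^3$ where these three
denominators are nonzero. Its boundary divisors $x=0$, $y=0$ and $t=0$ belong
to the square biflats $(\{1,2,4\},E)$, $(\{1\},E)$ and $(\{1\},\{1\})$. The
curve $x=y=0$ is contracted to the point $w=(0:0:1:0:1)$,
$\beta=(1:0:0:0:0)$, which is one of the two singular points of $\Lambda_W$.
\end{exa}

\begin{thebibliography}{BDSW26}

\bibitem[ADH23]{ADH23}
F.~Ardila, G.~Denham and J.~Huh, \emph{Lagrangian geometry of matroids},
J. Amer. Math. Soc. \textbf{36} (2023), 727--794.

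\bibitem[AK06]{AK06}
F.~Ardila and C.~Klivans, \emph{The Bergman complex of a matroid and
phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006), 38--49.

\bibitem[BDSW26]{BDSW26}
D.~Bath, G.~Denham, M.~Schulze and U.~Walther, \emph{Tropical resolutions of
configuration hypersurfaces}, arXiv:2605.04252 (2026).

\bibitem[BEK06]{BEK06}
S.~Bloch, H.~Esnault and D.~Kreimer, \emph{On motives associated to graph
polynomials}, Comm. Math. Phys. \textbf{267} (2006), 181--225.

\bibitem[BKW26]{BKW26}
C.~Briand, L.~Kayser and J.~Weigert, \emph{Polar degrees of matroids},
arXiv:2606.26281 (2026).

\bibitem[Blo20]{Blo20}
S.~Bloch, \emph{Feynman amplitudes in mathematics and physics}, in: Clay
Math. Proc. \textbf{21}, Amer. Math. Soc., 2020; arXiv:1509.00361.

\bibitem[BM26]{BM26}
D.~Bath and M.~Musta\c{t}\u{a}, \emph{On singularities of determinantal
hypersurfaces}, arXiv:2601.22072 (2026).

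\bibitem[CLS11]{CLS11}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math.
\textbf{124}, Amer. Math. Soc., 2011.

\bibitem[DP95]{DP95}
C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace
arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[DSW21]{DSW21}
G.~Denham, M.~Schulze and U.~Walther, \emph{Matroid connectivity and
singularities of configuration hypersurfaces}, Lett. Math. Phys.
\textbf{111} (2021); arXiv:1902.06507.

\bibitem[Hac08]{Hac08}
P.~Hacking, \emph{The homology of tropical varieties}, Collect. Math.
\textbf{59} (2008), 263--273.

\bibitem[KKMS73]{KKMS73}
G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal
embeddings I}, Lecture Notes in Math. \textbf{339}, Springer, 1973.

\bibitem[Lar26]{Lar26}
M.~Larson, \emph{$F$-rationality of multiplicity-free subvarieties},
arXiv:2608.16999 (2026).

\bibitem[LQ11]{LQ11}
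M.~Luxton and Z.~Qu, \emph{Some results on tropical compactifications},
Trans. Amer. Math. Soc. \textbf{363} (2011), 4853--4876.

\bibitem[Oxl11]{Oxl11}
J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem[Pat10]{Pat10}
E.~Patterson, \emph{On the singular structure of graph hypersurfaces},
Commun. Number Theory Phys. \textbf{4} (2010), 659--708.

\bibitem[Tev07]{Tev07}
J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math.
\textbf{129} (2007), 1087--1104.

\end{thebibliography}
\end{document}
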